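\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\W}{\mathcal W}
\newcommand{\cc}{\mathbf c}
\newcommand{\g}{\gamma}
\newcommand{\vare}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\ml}{\mu^{\mathrm{loop}}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}

\title[SLE loops as Gibbs measures]{SLE loops as Gibbs measures of the Loewner energy}
\author{Claude}
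\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Werner's measure on self-avoiding loops, weighted by $\exp(\cc I^L/24)$ with the Loewner energy $I^L$ evaluated on an equipotential of the loop, converges to the SLE loop of central charge $\cc$ as the equipotential tends to the loop. This holds for every $\cc<0$. More generally, weights of this form turn the $\SLE_{\kappa_0}$ loop into the $\SLE_\kappa$ loop for all $\kappa_0\le 8/3$ and $\kappa<8/3$. The proof rests on an inequality for the weighted measure under two-sheeted coverings of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation describes a simple curve by a real driving function $W$. Taking $W$ to be $\sqrt\kappa$ times a Brownian motion gives Schramm's $\SLE_\kappa$ \cite{Sch}, whose central charge is
\[
\cc(\kappa)=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
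\]
The Loewner energy of a chord is $\frac12\int W'(t)^2\,dt$. Rohde and Wang \cite{RW} extended it to a M\"obius invariant energy $I^L$ of Jordan curves, which Wang \cite{W2} identified with the universal Liouville action.

The loop version of $\SLE_\kappa$ is the measure $\mu_\kappa$ constructed by Zhan \cite{Z}. For $\kappa=8/3$, where $\cc=0$, it is a multiple of Werner's measure $\mu_W$ \cite{We}, which plays the role of the uniform measure on simple loops. Write $\W(K_1,K_2)$ for the $\mu_W$-mass of the loops that meet both $K_1$ and $K_2$. Our starting point is the following identity.

\begin{thmA}[Wang \cite{W3}, Theorem 5.1 and its proof]
Let $f$ map $\D$ conformally onto the inside of a Jordan curve $\Gamma$, and put $\Gamma^{(1-\vare)}=f((1-\vare)S^1)$. Then
\[
I^L(\Gamma^{(1-\vare)})=12\,\W(S^1,(1-\vare)S^1)-12\,\W(\Gamma,\Gamma^{(1-\vare)}),
\]
and this quantity tends to $I^L(\Gamma)$ as $\vare\to0$.
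\end{thmA}

Together with the conformal restriction property of SLE, it suggests that
\begin{equation}\label{eq:heur}
\text{``}\ \mu_\kappa(d\Gamma)=\frac1Z\exp\Big(\frac{\cc(\kappa)}{24}I^L(\Gamma)\Big)\,\mu_W(d\Gamma).\ \text{''}
\end{equation}
As written this has no meaning, since the two measures are mutually singular and $I^L=\infty$ almost everywhere. We show that \eqref{eq:heur} is true once the energy is cut off as in Theorem A.

Let $P_\kappa$ be the law of the $\SLE_\kappa$ loop around $0$ with conformal radius one, parametrized by its Riemann map $f(z)=z+\cdots$. We prove that, \emph{for all $\kappa_0\in(0,8/3]$ and $\kappa\in(0,8/3)$,}
\begin{equation}\label{eq:main}
\frac1{Z_\vare}\exp\Big(\frac{\cc(\kappa)-\cc(\kappa_0)}{24}\,I^L(\Gamma^{(1-\vare)})\Big)\,P_{\kappa_0}(d\Gamma)\ \xrightarrow[\vare\to0]{}\ P_\kappa(d\Gamma)
\end{equation}
\emph{weakly for the uniform topology} (Theorem~\ref{thm:main}). Here $Z_\vare$ is the normalizing constant. There is no other counterterm, and $\kappa$ need not be close to $\kappa_0$.

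By Theorem A, the weight in \eqref{eq:main} is proportional to $\exp(\lambda\W(\Gamma,\Gamma^{(1-\vare)}))$, where $\lambda=(\cc(\kappa_0)-\cc(\kappa))/2$. Kozdron and Lawler \cite{KL} conjectured that weighting self-avoiding walks by the mass of the loops they hit produces SLE with the corresponding central charge. Ang, Park, Pfeffer and Sheffield \cite{APPS} studied the analogous change of central charge for random surfaces. They asked whether weighting a curve by the regularized mass of the Brownian loops that hit it leads to SLE with another value of $\kappa$ \cite[Question 7.4]{APPS}. The limit \eqref{eq:main} answers this for SLE loops with the above regularization, for both signs of $\lambda$.

The closest earlier result towards \eqref{eq:heur} that we know is due to Carfagnini and Wang \cite{CW}. They show that $\cc(\kappa)I^L/24$ is the Onsager--Machlup functional of $\mu_\kappa$. That theorem compares small neighborhoods of two analytic curves under one measure, whereas \eqref{eq:main} constructs one measure from another.

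Let us comment on the proof. The weighted measure satisfies an exact restriction formula, which differs from that of $\mu_\kappa$ only in that the equipotential partly replaces the curve. Such formulas characterize SLE \cite{We,BJ,X}, so the real problem is tightness. The logarithm of the weight varies over a range of order $1/\vare$, and estimates for SLE therefore do not transfer. We must exclude that the weighted curve develops thin fjords, or narrow necks behind which the equipotential does not follow it. We open both with a square root map (Section~\ref{sec:root}). We then add a loop soup, an idea from \cite{LSW}, to reduce the resulting events to events for Brownian loops (Sections~\ref{sec:fjord} and~\ref{sec:neck}). The signs of the central charges are used in these steps. We do not treat $\kappa\ge 8/3$, Euclidean cut-offs or lattice models.

\section{Werner's measure and the SLE loop measure}

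We write $C$ and $c$ for positive constants that may change from line to line. They may depend on $\kappa$ and $\kappa_0$, but never on the cut-off.

The Brownian loop measure $\ml$ \cite{LW} is the law of a Brownian bridge from $x$ to $x$ of duration $\tau$, integrated against $d^2x\,d\tau/(2\pi\tau^2)$. Werner's measure $\mu_W$ is its image under taking the outer boundary. We use the following facts.

\begin{itemize}
\item A conformal map between subdomains of $\Chat$ preserves the restrictions of $\mu_W$ to them \cite{We}. For disjoint compact sets, $\W(K_1,K_2)<\infty$ \cite[Lemma 4]{NW}.
\item The non-contractible loops in an annulus of modulus $m\le1$ have $\mu_W$-mass at least $e^{-C/m}$. Indeed, the Brownian loops that wind once have mass $1/(e^L-1)$, where $L=\pi/m$ is the length of the closed geodesic \cite{WX}.
\item For $\kappa\le4$, $\mu_\kappa$ is a M\"obius invariant measure on Jordan curves \cite{Z}. On loops around $0$ it is a constant times the product of a probability law for the shape and Lebesgue measure for the logarithm of the size \cite[Section 1.3]{ACSW}. This defines $P_\kappa$.
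\item As $D\subset\Chat$ ranges over the domains conformally equivalent to $\D$, the measures
\begin{equation}\label{eq:SLEres}
1_{\g\subset D}\exp\big(\tfrac{\cc(\kappa)}2\W(\g,D^c)\big)\,\mu_\kappa(d\g)
\end{equation}
are mapped to each other by conformal maps. This is proved in \cite{Z} with the normalized Brownian loop mass in place of $\W$. The two masses change by the same amount under conformal maps by \cite[Section 2.4]{CW}.
\end{itemize}

The \emph{filling} of a compact set is the complement of the unbounded component of its complement. We say that a path $\omega$ \emph{$\varrho$-encircles} $x$ if the filling of $\omega\cap\oB(x,2\varrho)$ contains $\oB(x,\varrho)$. A Brownian motion started in $\oB(x,\varrho)$ does so before leaving $B(x,2\varrho)$ with probability at least $c$.

\begin{lem}\label{lem:BM}
The following hold under $\ml$.
\begin{enumerate}[(i)]
\item Let $x\in\oB(y,\varrho)$. Let $\mathcal E$ be an event determined by $\omega\setminus B(y,8\varrho)$, on which $\omega$ leaves $\oB(y,8\varrho)$. Then
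\[
\ml(\mathcal E,\ \omega\text{ meets }\oB(y,\varrho))\le C\,\ml(\mathcal E,\ \omega\ \varrho\text{-encircles }x).
\]
\item Let $V$ be closed and $L\ge1$. Consider the loops in $B(0,L)$ of diameter at least $1/10$ that $\varrho$-encircle no point of $V$, but come within $\varrho$ of $m$ points of $V$ at mutual distances at least $10\varrho$. Their mass is at most $CL^2e^{-cm}$.
\item Let $V\subset\Chat$ be a continuum containing $\infty$, and let $\varrho\le\eta\le1$. Consider the loops in $B(0,50)$ of diameter at least $R$ that come within $\eta$ of $V$, and whose $\varrho$-encircled points of $V$ form a set of diameter at most $\eta$. Their mass is at most $C_R\eta^c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Root the loop uniformly in the time it spends outside $B(y,8\varrho)$. Condition on all of the path except the piece from the first visit to $\oB(y,\varrho)$ to the next exit from $B(y,8\varrho)$. This piece is a Brownian motion conditioned on its exit point. By Harnack's inequality, it encircles $x$ before leaving $B(y,4\varrho)$ with probability at least $c$.

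(ii) Whenever a Brownian motion is within $\varrho$ of some $x\in V$, start a trial that lasts until it leaves $B(x,2\varrho)$. Each trial encircles its point $x$ with conditional probability at least $c$, and approaches at most one of the $m$ points. One of the two halves of the bridge approaches at least $m/2$ of them. Each half, run from the root, has density at most $2$ with respect to Brownian motion. So the mass is at most $CL^2\int\min(e^{-cm},e^{-c/\tau})\tau^{-2}d\tau$.

(iii) We may assume that $\eta$ is small. Fix $\theta\in(0,1/2)$. Durations $\tau<\eta^\theta$ contribute at most $C_R\eta^\theta$. For the others, shifting the root by $\tau/2$ shows that, up to a factor $2$, we may assume the loop is within $\eta$ of $V$ at some first time before $\tau/2$. Let $z$ be its position then. Up to time $3\tau/4$ the bridge has density at most $4$ with respect to Brownian motion.

A Brownian motion from $z$ leaves $B(z,\sqrt\eta)$ within time $\tau/4$, except with probability $C\sqrt\eta$. In each annulus $\{4^k\eta<|w-z|<4^{k+1}\eta\}$ on its way, it has conditional probability at least $c$ to hit $V$ in the middle third and then to encircle the point hit. This happens in two different annuli, except with probability $C\eta^c$. These durations thus contribute at most $C\eta^{c-\theta}$, and we take $\theta=c/2$.
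\end{proof}

We also need a fact from function theory \cite[Corollary 4.18]{Po}. Let $z$ lie on a hyperbolic geodesic of a Jordan domain $D\subset\C$. Then there are two geodesic rays from $z$ to $\partial D$, one on each side of the given geodesic, of Euclidean length at most $C\dist(z,\partial D)$. We call their union a \emph{short crosscut} at $z$.

\section{Conformal restriction for the weighted measure}

It is convenient to apply $z\mapsto1/z$, so that the equipotentials lie outside the curve. Let $U$ be a bounded simply connected domain. Denote by
\[
f_U(z)=\capa(U)z+O(1),\qquad \capa(U)>0,
\]
the conformal map from $\{|z|>1\}$ onto the unbounded component of the complement of $\overline U$. If $0\in U$, then $U\subset B(0,4\capa U)$, and the maximum principle gives
\begin{equation}\label{eq:near}
|f_U(z)-\capa(U)z|\le5\capa U .
\end{equation}

Fix $r\in(1,2]$. For a Jordan curve $\g$ with inside $U$ we write
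\[
f=f_U,\qquad \Omega=\Chat\setminus U=f(\{|z|\ge1\}),\qquad E=f(\{|z|\ge r\}).
\]
Put $a=-\cc(\kappa)/2>0$ and $a_0=-\cc(\kappa_0)/2\ge0$. The weighted measure is
\[
\mu^r(d\g)=Z^{-1}\exp\big((a-a_0)\W(\g,E)\big)\,\mu_{\kappa_0}(d\g).
\]
For fixed $r$ the weight is bounded, by Koebe's theorem. The measure $\mu^r$ is invariant under translations and dilations. We use three of its restrictions:
\begin{itemize}
\item $M$ is the restriction of $\mu^r$ to $\{1\le\capa U<e\}$.
\item $\nu$ is the restriction of $M$ to $\{0\in U\}$. We choose $Z$ so that $\nu$ is a probability measure.
\item $\hat M$ is the restriction of $M$ to the curves for which the constant coefficient of $f$ lies in $[0,1)^2$. These curves lie in $B(0,7)$.
\end{itemize}
If $F(\g,y)\ge0$ is invariant under simultaneous translations, then
\begin{equation}\label{eq:palm}
\int F(\g,0)\,M(d\g)=\iint F(\g,y)\,d^2y\,\hat M(d\g).
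\end{equation}
In particular $\int\Area(U)\,d\hat M=1$.

Let $n_\g$ be the measure whose density with respect to $\mu_W$ is $a$ on loops meeting $E$, is $a_0$ on loops meeting $\Omega$ but not $E$, and is $0$ otherwise. For compact $A\subset U$, the $n_\g$-mass of the loops meeting $A$ is
\[
\Phi(\g,A)=a_0\W(\Omega,A)+(a-a_0)\W(E,A).
\]

\begin{lem}\label{lem:cov}
Let $A,A'\subset\C$ be non-degenerate continua with connected complements, and let $\varphi:\Chat\setminus A\to\Chat\setminus A'$ be conformal with $\varphi(\infty)=\infty$. Then $\varphi$ maps $1_{A\subset U}e^{-\Phi(\g,A)}\mu^r(d\g)$ to $1_{A'\subset U}e^{-\Phi(\g,A')}\mu^r(d\g)$.
\end{lem}

\begin{proof}
Up to the constant $Z$, the first measure is \eqref{eq:SLEres} for $\kappa_0$, restricted to curves around $A$ and multiplied by $\exp((a-a_0)[\W(\g,E)-\W(E,A)])$. A loop that meets $E$ and $A$ also meets $\g$. So the bracket is the mass of the loops in $\Chat\setminus A$ that meet $\g$ and $E$. It is preserved by $\varphi$, since $\varphi$ maps equipotentials to equipotentials.
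\end{proof}

We shall use the following consequence of Tonelli's theorem. Let $\pi$ be a scale invariant measure and $F$ a scale invariant function. Then
\begin{equation}\label{eq:gauge}
\int F\,1_{1\le N<e}\,d\pi\quad\text{is the same for all positive $N$ that are homogeneous of degree one.}
\end{equation}

Let $\rho$ be a scale invariant measure on bounded simply connected domains $U\ni0$. Its \emph{intensity} is $\rho(1\le\capa U<e)$. We call $\rho$ \emph{$\alpha$-covariant} if, for every closed Jordan domain $A$ with $0$ in its interior, the map $f_A$, acting on the complement of $U$, sends
\[
1_{\overline\D\subset U}\,e^{-\alpha\W(\partial U,\overline\D)}\rho(dU)\quad\text{to}\quad1_{A\subset U}\,e^{-\alpha\W(\partial U,A)}\rho(dU).
\]
Let $\rho_\kappa$ be the law of the inside of a $\mu_\kappa$-loop around $0$, normalized to have intensity one.

The next lemma is a one-sided form of the uniqueness theorems of \cite{We,BJ}. Its proof follows the testing method of Xie \cite{X}, who treats chordal and radial hulls and proposes testing against the SLE loop measure.

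\begin{lem}\label{lem:uniq}
Let $\kappa\le8/3$ and $\alpha=-\cc(\kappa)/2$. The only $\alpha$-covariant measure of intensity one is $\rho_\kappa$.
\end{lem}

\begin{proof}
By \eqref{eq:SLEres}, $\rho_\kappa$ is such a measure. Let $\rho$ be another. Write $g_U(z)=\rad(U)(z+\sum_{n\ge2}b_nz^n)$ for the Riemann map of $U$, and put $q=\rad/\capa\in(0,1]$. Let $\mathbf E_\rho$ denote the integral over $\{1\le\capa<e\}$. Let $P$ be a polynomial in the $b_n$ and $\bar b_n$, to which we give weight $n-1$.

Let $\sigma(dA)=1_{A\subset\D}e^{-\alpha\W(S^1,A)}\rho_\kappa(dA)$, where $A$ is taken closed. For $s>0$ define
\[
T_sP(U)=\int\rad(A)^sP(g_U(A))\,\sigma(dA).
\]
The integral $\sigma_s=\int\rad^s d\sigma$ lies in $(0,1/s]$. By composing power series, $T_s$ sends a monomial of weight $d$ to $\sigma_{s+d}$ times itself plus terms of lower weight. So $T_s$ is a bijection of the space of polynomials.

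Apply \eqref{eq:gauge} to $\pi=1_{A\subset U}e^{-\alpha\W(\partial U,A)}\rho(dU)\rho_\kappa(dA)$ and $F=(\rad A/\capa U)^sP(A)$. For $N=\capa A$ use the covariance of $\rho$, and for $N=\capa U$ use \eqref{eq:SLEres}. We obtain
\[
m_\rho(s)\,\mathbf E_{\rho_\kappa}[q^sP]=\mathbf E_\rho[q^s\,T_sP],\qquad
m_\rho(s)=\int_{\overline\D\subset U}\capa(U)^{-s}e^{-\alpha\W(\partial U,\overline\D)}\rho(dU).
\]
The case $P=1$ shows that $0<m_\rho(s)<\infty$. It also justifies the general case, since the $b_n$ are bounded.

The same identity holds with $\rho_\kappa$ in place of $\rho$. Hence $\mathbf E_\rho[q^sQ]=k(s)\mathbf E_{\rho_\kappa}[q^sQ]$ for all polynomials $Q$, with $k(s)$ independent of $Q$. Taking $Q=1$ shows that $k(s)\to1$ as $s\to0$. So the bounded variables $b_n$ have the same joint moments under both measures, and $\rho=\rho_\kappa$.
\end{proof}

Given $\g$ with $0\in U$, let the \emph{soup} be a Poisson process of loops with intensity $n_\g$. Only finitely many of its loops meet a given compact subset of $U$. Remove the loops from $U$, and let the \emph{hole} $H$ be the component that contains $0$. It is simply connected because every loop meets $\Omega$. Put $\psi=f_H^{-1}\circ f$.

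\begin{prop}\label{prop:hole}
Let $\g$ have law $\nu$. Then $u=\capa U$, $H/\capa H$ and $\psi$ are independent. The variable $\log u$ is uniform on $[0,1]$, the law of $H/\capa H$ is the shape law of $\rho_{8/3}$, and $\capa H=u/\psi'(\infty)$. In particular $H$ is a Jordan domain, and the conditional law of $\partial H$ given $\psi$ is at most $C\mu_W$.
\end{prop}

\begin{proof}
Consider the joint law of $\g$ and the soup under $1_{0\in U}\mu^r$. It is scale invariant. We have $A\subset H$ if and only if $A\subset U$ and no loop meets $A$. On this event $\g$ has the law in Lemma~\ref{lem:cov}, and the soup is Poisson with intensity $n_\g$ restricted to loops in $\Chat\setminus A$. Thus $f_A$ maps the joint law on $\{\overline\D\subset H\}$ to the joint law on $\{A\subset H\}$, and it leaves $\psi$ unchanged.

For bounded $\Psi\ge0$, the law of $H$ weighted by $\Psi(\psi)$ is therefore $0$-covariant. By \eqref{eq:gauge} its intensity is the mean of $\Psi(\psi)$ under $\nu$. By Lemma~\ref{lem:uniq} it is this mean times $\rho_{8/3}$. The claims follow from \eqref{eq:gauge} and scale invariance.
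\end{proof}

\section{Conformal restriction for a double cover}\label{sec:root}

Let $z_1\ne z_2$, and translate so that they are $\pm2b$. The map
\[
J(w)=w+b^2/w
\]
is a two-sheeted cover of the sphere branched over $z_1$ and $z_2$. Its deck transformation is $\iota(w)=b^2/w$. If $z_1,z_2\in U$, then $J^{-1}(\Omega)$ consists of two disjoint closed Jordan domains, $\tilde\Omega\ni\infty$ and $\iota\tilde\Omega\ni0$. We call $\tilde\g=\partial\tilde\Omega$ the \emph{lift} of $\g$, and mark the objects associated with it by a tilde. Thus $f=J\circ\tilde f$, $\capa\tilde U=\capa U$ and $\iota\tilde\Omega\subset\tilde U$. Define
\[
G(\tilde\g)=a_0\W(\tilde\Omega,\iota\tilde\Omega)+(a-a_0)\W(\tilde E,\iota\tilde E).
\]
Since $\tilde E\subset\tilde\Omega$, we have
\begin{equation}\label{eq:G}
G\ge a\,\W(\tilde E,\iota\tilde E)\qquad\text{and}\qquad G\ge\min(a,a_0)\,\W(\tilde\Omega,\iota\tilde\Omega).
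\end{equation}

\begin{prop}\label{prop:root}
Let $0<\delta\le1/2$. Restrict $M$ to the curves for which $U$ contains $B(z_1,\delta|b|)$ and $B(z_2,\delta|b|)$. The image of this measure under $\g\mapsto\tilde\g$ is at most $\delta^{-C}e^{-G/2}\,\nu$.
\end{prop}

\begin{proof}
We can split the event into countably many parts, on each of which $U$ contains a fixed simple arc $A$ from $z_1$ to $z_2$. Let $\tilde A$ be the filling of the Jordan curve $J^{-1}(A)$. The map $J:\Chat\setminus\tilde A\to\Chat\setminus A$ is conformal and preserves capacity. By Lemma~\ref{lem:cov}, the image of this part of $M$ has density $\exp(\Phi(\g,A)-\Phi(\tilde\g,\tilde A))$ with respect to $\nu$, on the set of lifts. It is therefore enough to show that, for $V=\Omega$ and for $V=E$,
\begin{equation}\label{eq:twist}
\W(\tilde V,\tilde A)-\W(V,A)=\tfrac12\W(\tilde V,\iota\tilde V)+O(\log(1/\delta)).
\end{equation}

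Use the coordinates $\zeta=(z-2b)/(z+2b)$ and $v=(w-b)/(w+b)$, in which $J$ is $\zeta=v^2$. Then $V\subset\{|\log|\zeta||\le T\}$ with $T=\log(1+4/\delta)$. Call a loop \emph{small} if a branch of $\log\zeta$, respectively of $2\log v$, is defined on it and has oscillation less than $1$. Cover the region $\{|\log|\zeta||\le T\}$ and its preimage by $O(T)$ discs of logarithmic radius $1/10$. A loop that meets one of these discs and is not small leaves the concentric disc of twice the radius. So the loops that are not small contribute $O(T)$ to each term in \eqref{eq:twist}.

Every small loop in the $\zeta$-plane has two lifts, and lifting preserves $\mu_W$. If the loop misses $V$ or $A$, then neither lift meets both $\tilde V$ and $\tilde A$. If it meets both $V$ and $A$, then both lifts meet $\tilde A$ and at least one meets $\tilde V$. Both meet $\tilde V$ exactly when the lifts meet $\tilde V$ and $\iota\tilde V$. Moreover, every loop that meets $\tilde V$ and $\iota\tilde V$ crosses $J^{-1}(A)$. So small loops satisfy \eqref{eq:twist} with no error.
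\end{proof}

\section{Absence of thin fjords}\label{sec:fjord}

Let $\mathcal T_{s,\delta}$ be the event that $B(0,20s)$ meets $E$ and contains a compact hyperbolic geodesic arc of $U$, of diameter at least $s$, all of whose points are within $\delta s$ of $\g$.

\begin{prop}\label{prop:fjord}
There is $\delta_0>0$ such that $M(\mathcal T_{s,\delta})\le C_N\delta^N$ for every $N$, all $s\le1$ and all $\delta\le\delta_0$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the branch points.} For a subarc $I$ of the given arc, let $d(I)=\max_{z\in I}\dist(z,\g)$. The ratio $d(I)/(\diam I)^2$ tends to infinity as $I$ degenerates, so some subarc $I_0$ minimizes it. Put $\ell=\diam I_0$ and $\vare=d(I_0)/\ell$. Then $\vare\le\delta\ell/s$, so $\vare\le40\delta$ and $\vare s\le\ell\le40s$. By minimality,
\begin{equation}\label{eq:minimal}
d(I)\ge\vare(\diam I)^2/\ell\qquad\text{for all subarcs }I\subset I_0 .
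\end{equation}
In particular $I_0$ contains two points at distance at least $\ell/2$ from each other and at least $\vare\ell/16$ from $\g$. Round $\vare$ and $\ell$ to powers of two. Let $z_1,z_2$ be the points of the grid of mesh $\vare\ell/1000$ nearest to these two points. For given $\vare$ there are at most $\vare^{-C}$ choices of $(\ell,z_1,z_2)$. It suffices to bound the mass for each choice by $\vare^{-C}\exp(-c\vare^{-1/8})$.

Translate so that $z_1+z_2=0$, and lift. Take a subarc of $I_0$ between the two points that has diameter at least $c\ell$ and distance at least $c\ell$ from both. Let $I$ be one of its lifts. On $I$, the quantities $|w|$ and $|w-\iota w|$ are comparable to $\ell$, and $|J'|$ and $|\iota'|$ are comparable to $1$. A short crosscut at a point of $J(I)$ separates $z_1$ from $z_2$ in $U$. Its lifts therefore join $\tilde\g$ to $\iota\tilde\g$. Put $t=\sqrt\vare\,\ell$. Both $I$ and $\iota I$ have the following properties.
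\begin{enumerate}[(a)]
\item Each point lies on an arc of diameter at most $C\vare\ell$ that joins $\tilde\g$ to $\iota\tilde\g$ and, apart from its end on $\tilde\g$, lies in $\tilde U$.
\item By \eqref{eq:minimal}, each subarc of diameter $t/10$ has a point at distance at least $c\vare^2\ell$ from $\tilde\g$.
\item Each point is within $C\ell/\vare$ of $\tilde E$.
\end{enumerate}
By Proposition~\ref{prop:root}, it remains to bound the integral of $e^{-G/2}$ over such curves $\tilde\g$.

\smallskip
\emph{Step 2: the case where $G$ is large.} Choose $c\vare^{-1/2}$ points of $I$ at mutual distances at least $4C_1t$, where $C_1$ is a large constant. Around each, take the non-contractible loops in the annulus of radii $C_1t$ and $2C_1t$. These families are disjoint, and each has mass at least $c$. By (a), all these loops meet $\tilde\Omega$ and $\iota\tilde\Omega$. If $a_0>0$, then \eqref{eq:G} gives $G\ge c\vare^{-1/2}$ and we are done. If every point of $I\cup\iota I$ is within $20t$ of $\tilde E$, then the loops meet $\tilde E$ and $\iota\tilde E$, and we are done again.

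We may thus assume that $a_0=0$ and, exchanging $I$ and $\iota I$ if necessary, that some point of $I$ is at distance more than $20t$ from $\tilde E$. By (b), there is a point $w_0$, from a fixed set of at most $\vare^{-C}$ grid points, such that $B(w_0,c\vare^2\ell)$ lies in $\tilde U$ and meets $I$, and $\dist(w_0,\tilde E)\ge19t$. Fix $w_0$. We bound the $M$-mass of these curves by using Proposition~\ref{prop:hole} with $w_0$ as the origin.

\smallskip
\emph{Step 3: a small hole.} We claim that, given $\tilde\g$, with probability at least $\vare^C$,
\begin{equation}\label{eq:confine}
\text{no loop of the soup meets }\oB(w_0,4t),\qquad\text{and}\qquad H\subset B(w_0,8t).
\end{equation}
The first event has probability at least $c$, because every loop of the soup meets $\tilde E$. For the second, use affine coordinates in which $w_0=0$, $t=1$, and $\tilde E$ contains a real point $L\in[19,\vare^{-C}]$. Consider the loops that separate
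\[
\oB(0,4)\cup[0,L]\quad\text{from}\quad\{|w|=8,\ \Re w\le0\}\cup(-\infty,-8],
\]
and the loops that separate
\[
\oB(0,4)\cup(-\infty,0]\quad\text{from}\quad\{|w|=8,\ \Re w\ge0\}\cup[8,L].
\]
They are the non-contractible loops of two annuli of modulus at least $c/\log L$, so each family has mass at least $L^{-C}$. All of them avoid $\oB(0,4)$. They separate $L$ from $\infty$, and hence meet $\tilde E$. One loop from each family cuts $0$ off from the circle $|w|=8$. This proves the claim.

On the event \eqref{eq:confine}, $\partial H\cap B(w_0,4t)\subset\tilde\g$, and $H$ contains the component of $w_0$ in $\tilde U\cap B(w_0,4t)$. In particular $H$ contains $B(w_0,c\vare^2\ell)$ and a subarc of $I$ running from this ball to $\partial B(w_0,2t)$. So $\capa H$ is comparable to $t$. By (a), there are $c\vare^{-1/2}$ points
\begin{equation}\label{eq:points}
x_j\in\iota\tilde\g\cap H,\qquad\tfrac54t<|x_j-w_0|<\tfrac74t,\qquad\dist(x_j,\partial H)\le C\vare\ell,
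\end{equation}
whose mutual distances exceed any prescribed constant multiple of $\vare\ell$.

\smallskip
\emph{Step 4: freezing the other sheet.} Condition on $\psi$. Then $\tilde f=f_H\circ\psi$ is a function of $H$, and the law of $\partial H$ is at most $C\mu_W$. For the holes found in Step 3,
\[
f_H(z)=\capa(H)z+h_0+O(t/|z|),\qquad |h_0-w_0|\le 8t .
\]
Sort them into at most $\vare^{-C}$ classes, according to $\capa H$ up to an error $\vare t$ and $h_0$ up to an error $\vare\ell$. Fix a class and one member of it, with map $f^*$ and curve $\g^*$. If $\iota\tilde f(\xi)$ or $\iota f^*(\xi)$ lies in $B(w_0,4t)$, then $|\psi(\xi)|$ is comparable to $\ell/t$. Since $t^2/\ell=\vare\ell$, it follows that
\begin{equation}\label{eq:frozen}
|\iota\tilde f(\xi)-\iota f^*(\xi)|\le C\vare\ell .
\end{equation}

Call \emph{strands} the components of $\iota\g^*\cap B(w_0,3t)$ that meet $B(w_0,2t)$. They are disjoint arcs, and they depend only on the class. By \eqref{eq:frozen}, the arc of $\iota\tilde\g$ corresponding to a strand lies in $B(w_0,4t)$. It misses $\tilde\g$, and so it misses $\partial H$. Call the strand \emph{inner} if this arc lies in $H$. Put $\eta=\vare^{1/8}t$. There are two alternatives.

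Suppose first that some strand lies entirely within $\eta$ of $\partial H$. In every strand choose a crossing of $\{2t\le|w-w_0|\le5t/2\}$. Lift these crossings to the universal cover of this annulus, between one of them and its translate by $2\pi$. Take $c\vare^{-1/8}$ circles about $w_0$ in the annulus, spaced by a large multiple of $\eta$. For each crossing and each circle, record the largest argument at which they meet, rounded to a multiple of $\eta/t$. Disjoint crossings are linearly ordered, and each entry of the record is monotone in this order. So at most $\vare^{-C}$ different records occur. One of them gives a set $V$ of $c\vare^{-1/8}$ well separated points, all within $C\eta$ of $\partial H$.

Suppose next that every strand has a point at distance more than $\eta$ from $\partial H$. Then a strand is inner if and only if it meets a square of the grid of mesh $\eta/4$ whose $\eta/4$-neighborhood lies in $H$. So there are at most $\exp(C\vare^{-1/4})$ possibilities for the family of inner strands. Let $V$ be the part of their union in $\{t\le|w-w_0|\le2t\}$. Every point of $V$ is within $C\vare\ell$ of $H$. By \eqref{eq:points} and \eqref{eq:frozen}, there are $c\vare^{-1/2}$ well separated points of $V$ within $C\vare\ell$ of $\partial H$.

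Now apply $w\mapsto t/(w-w_0)$, which has bounded distortion near $V$. The complement of $H$ becomes the filling of a Brownian loop, which lies in $B(0,\vare^{-C})$ and has diameter at least $1/4$. A point at distance less than $\varrho$ from the complement of the filling is not $\varrho$-encircled. So Lemma~\ref{lem:BM}(ii) applies to each fixed $V$, with $\varrho=C\eta/t$ in the first alternative and $\varrho=C\vare\ell/t$ in the second. The total probability is at most
\[
\vare^{-C}\Big(\exp(-c\vare^{-1/8})+\exp(C\vare^{-1/4}-c\vare^{-1/2})\Big).
\]
Dividing by the probability of \eqref{eq:confine} and summing over $w_0$ completes the proof.
\end{proof}

\begin{cor}\label{cor:mass}
The total mass of $\hat M$ lies between $c$ and $C$.
\end{cor}

\begin{proof}
We have $\int\Area(U)\,d\hat M=1$ and $\Area(U)\le\pi e^2$. Since $\diam U\ge2$ and $E$ meets $B(0,20)$, we have $\Area(U)\ge\pi\delta_0^2$ outside $\mathcal T_{1,\delta_0}$. The latter event has bounded mass.
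\end{proof}

\section{Absence of narrow necks}\label{sec:neck}

The \emph{ray} of a point $f(z)$ is $\{f(\tau z):\tau\ge1\}$. Let $\mathcal N_{s,R}(y)$ be the event that $\g$ meets $\oB(y,s)$, and that the ray of some $x\in\Omega\setminus\g$ with $|x-y|\ge R$ meets $E\cap\oB(y,s)$.

\begin{prop}\label{prop:neck}
For each $R\in(0,1]$ and all sufficiently small $s$, uniformly in $r$,
\[
M(\mathcal N_{s,R}(0))\le C_R\,s^{2+c}.
\]
\end{prop}

\begin{proof}
Let $O_\g(y,\varrho)$ consist of $\infty$ and the points of $E$ whose rays avoid $B(y,\varrho)$. It is a continuum. In Steps 1 to 3 we only assume $Cs\le R\le1$, and the constants do not depend on $R$.

\smallskip
\emph{Step 1: moving the part behind the neck to the other sheet.} On $\mathcal N_{s,R}(0)$, let $p\in E\cap\oB(0,s)$ lie on the ray of $x$. Take a short crosscut $\chi$ of $\Omega$ at $p$, transversal to this ray. (To obtain it, first send a point of $\g$ at distance at least $1/2$ from $p$ to infinity.) It lies in $B(0,s')$, where $s'=Cs$. Join its endpoints by the geodesic of $U$. Together with $\chi$ this gives a Jordan curve $\Lambda$. The ray of $x$ crosses $\Lambda$ exactly once, so $\Lambda$ surrounds $x$. In particular the geodesic leaves $B(0,5s')$.

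Let $\delta=s^\theta$ with $\theta>0$, and discard $\mathcal T_{s',\delta}$, whose mass is at most $C_\theta s^3$. The geodesic then contains two points at distance at least $\delta s'$ from $\g$, located as follows. The first is reached from one end without leaving $\oB(0,2s')$. The second has modulus at least $3s'$, and is reached from the other end without leaving $\oB(0,4s')$. Let $z_1,z_2$ be any points within $\delta s'/2$ of these two. Translate so that they are $\pm2b$, and put $\beta=|b|$, which is comparable to $s$.

Join $z_1$ to $z_2$ in $U$ along the geodesic, and close up by the segment $[z_2,z_1]$. This closed curve differs from $\Lambda$ by a cycle in a ball of radius $5s'$ not containing $x$. So it winds once around $x$. Hence the branch of $J^{-1}$ on $\Omega$ differs at $x$ from the branch on $\Chat\setminus[z_1,z_2]$, which takes values in $\{|w|>\beta\}$. The lift $\tilde x$ therefore satisfies $|\tilde x|<\beta$, and so $|\tilde x|\le2\beta^2/|J(\tilde x)|$. Lifting $p$ as well, we get, for a constant $C_0\ge2$,
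\begin{equation}\label{eq:lifted}
\tilde\Omega\text{ meets }\oB(0,4\beta^2/R),\qquad\tilde E\text{ meets }\oB(0,C_0\beta).
\end{equation}
Integrate over $z_1$ and $z_2$ and apply Proposition~\ref{prop:root}. After renaming $\theta$ we obtain, for every $\theta>0$,
\begin{equation}\label{eq:step1}
M(\mathcal N_{s,R}(0))\le C_\theta\Big(s^3+s^{-\theta}\sup_b\int e^{-G/2}\,d\nu\Big).
\end{equation}
Here $|b|$ is comparable to $s$, and the integral is over the lifts that satisfy \eqref{eq:lifted}.

\smallskip
\emph{Step 2: replacing that part by a Brownian loop.} Let $\tilde O=O_{\tilde\g}(0,2\beta)$. Then $\iota\tilde O$ is a continuum in $\iota\tilde E\cap\oB(0,\beta/2)$ that contains $0$.

The quantity $G$ is the $\mu_W$-integral of a nonnegative $\iota$-invariant function. On loops meeting $\iota\tilde E$, this function equals the density of $n_{\tilde\g}$. Since $\iota$ exchanges $B(0,\beta)$ with its exterior, the loops in $B(0,\beta)$ that meet $\iota\tilde O$ have $n_{\tilde\g}$-mass at most $G/2$. The other loops that meet $\iota\tilde O$ have bounded mass. Also, every non-contractible loop in $\{C_0\beta<|w|<2C_0\beta\}$ meets $\tilde E$ and avoids $\iota\tilde O$. So, given $\tilde\g$, with probability at least $ce^{-G/2}$,
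\[
\iota\tilde O\subset H\subset B(0,2C_0\beta).
\]

Put $K=\iota(\Chat\setminus H)$ and $u=\capa\tilde U$. On the above event, $K$ contains $0$ and avoids $\tilde O$. By \eqref{eq:lifted}, it contains a point of modulus at least $R/4$. The set $\tilde O$ meets $\oB(0,C_0\beta)$, and by \eqref{eq:near} it contains $\tilde f(\{|z|\ge6\})$. Hence $\partial K$ meets $\oB(0,C_0\beta)$, and $K\subset B(0,11u)$.

Let $\g^*$ be a second curve with law $\nu$, with its own soup, that has the same $\psi$ and is conditionally independent of $(\tilde\g,H)$ given $\psi$. Let $f^*$ be its map and $u^*$ its capacity. Applying \eqref{eq:near} to both holes gives
\begin{equation}\label{eq:copies}
|\tilde f/u-f^*/u^*|\le10/\psi'(\infty)\le10\capa H,
\end{equation}
which is at most $Cs$ on our event. Put $K^*=(u^*/u)K$. Then
\[
\partial K^*=\frac{u^*b^2\psi'(\infty)}{u^2}\cdot\frac1{\partial H/\capa H}.
\]
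By Proposition~\ref{prop:hole}, the conditional law of $\partial K^*$ given $(\psi,\g^*)$ is at most $C\mu_W$. So, at the cost of a constant, we may take $K^*$ to be the filling of a Brownian loop $\omega$ that is independent of $\g^*$.

Let $\varrho=C_2s$ with $C_2$ large. If $f^*(z)\in O_{\g^*}(0,\varrho)$, then $\tilde f(z)\in\tilde O$ by \eqref{eq:copies}. The point $(u^*/u)\tilde f(z)$ is then outside $K^*$ and within $\varrho$ of $f^*(z)$, so $\omega$ does not $\varrho$-encircle $f^*(z)$. Thus $\omega$ meets $\oB(0,\varrho)$, and $(\g^*,\omega)$ satisfies the following conditions with $y=0$:
\begin{enumerate}[(a)]
\item $\g$ and $E$ meet $\oB(y,\varrho)$;
\item $\omega$ lies in $B(y,30)$ and leaves $B(y,R/12)$;
\item $\omega$ $\varrho$-encircles no point of $O_\g(y,\varrho)\setminus B(y,10\varrho)$.
\end{enumerate}

Under (a), let $z(y)$ be a point of largest modulus such that $x(y):=f(z(y))\in\oB(y,\varrho)$. Then
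\begin{equation}\label{eq:order}
f(\{|z|\ge|z(y)|\})\subset O_\g(y,\varrho).
\end{equation}
Let $\mathcal A(y)$ be the event that (a), (b) and (c) hold and that $\omega$ $\varrho$-encircles $x(y)$. By \eqref{eq:step1}, Lemma~\ref{lem:BM}(i), the bound $\nu\le M$ and \eqref{eq:palm},
\begin{equation}\label{eq:step2}
M(\mathcal N_{s,R}(0))\le C_\theta(s^3+s^{-\theta}X),\qquad X=\iint\Area\{y:\mathcal A(y)\}\,d\ml\,d\hat M .
\end{equation}

\smallskip
\emph{Step 3: a first bound.} Suppose that $\mathcal A(y)$ and $\mathcal A(y')$ both hold, with $|z(y')|\ge|z(y)|$. By \eqref{eq:order}, the encircled point $x(y')$ belongs to $O_\g(y,\varrho)$. By (c), $|y-y'|\le11\varrho$. Therefore
\begin{equation}\label{eq:area}
\Area\{y:\mathcal A(y)\}\le Cs^2 .
\end{equation}
The loops that occur lie in $B(0,50)$ and have diameter at least $R/20$, so their mass is at most $CR^{-2}$. By Corollary~\ref{cor:mass},
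\begin{equation}\label{eq:first}
M(\mathcal N_{s,R}(0))\le C_\theta\,s^{2-\theta}R^{-2}\qquad\text{for }Cs\le R\le1 .
\end{equation}

\smallskip
\emph{Step 4: improving the bound.} Now fix $R$, and let $C\varrho\le R'\le1/2$. Split $X$ according to whether $\mathcal N_{\varrho,R'}(y)$ holds.

If it fails, then $E\setminus B(y,R')\subset O_\g(y,\varrho)$ by (a). So all the points of $E$ that $\omega$ encircles lie in $B(y,R')$. By \eqref{eq:area} and Lemma~\ref{lem:BM}(iii) with $V=E$ and $\eta=2R'$, these $y$ contribute at most $C_Rs^2(R')^c$.

For the remaining $y$, fix $(\g,y)$ and apply Lemma~\ref{lem:BM}(iii) with $V=O_\g(y,\varrho)$ and $\eta=20\varrho$. This gives $\ml(\mathcal A(y))\le C_Rs^c$. By \eqref{eq:palm}, these $y$ contribute at most $C_Rs^cM(\mathcal N_{\varrho,R'}(0))$. With \eqref{eq:first} we get
\[
X\le C_{R,\theta}\,s^2\big((R')^c+s^{c-\theta}(R')^{-2}\big).
\]
Take $R'=s^{c/4}$ and $\theta$ small, and substitute in \eqref{eq:step2}.
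\end{proof}

\section{The SLE loop as a Gibbs measure}

We regard $P_\kappa$ as the law of the Riemann map of the inside of the loop, normalized by $f(0)=0$ and $f'(0)=1$.

\begin{thm}\label{thm:main}
Let $\kappa_0\in(0,8/3]$ and $\kappa\in(0,8/3)$. As $\vare\to0$, the probability measures
\[
\frac1{Z_\vare}\exp\Big(\frac{\cc(\kappa)-\cc(\kappa_0)}{24}\,I^L(\Gamma^{(1-\vare)})\Big)\,P_{\kappa_0}(d\Gamma)
\]
converge weakly to $P_\kappa$, for the topology of uniform convergence on $\overline\D$.
\end{thm}

\begin{proof}
Put $r=1/(1-\vare)$. By Theorem A, inversion turns this measure into the law of $\g/\capa U$ under $\nu=\nu^r$. We return to the notation of Section 3. It suffices to show that the law of $f$ under $\nu^r$ converges, for the uniform topology on $\{1\le|z|\le2\}$, to the law of $f_U$ under $\rho_\kappa$ restricted to $\{1\le\capa U<e\}$.

\smallskip
\emph{Tightness.} If $\mathcal N_{s,R}(y)$ holds, then $\mathcal N_{2s,R/2}(y')$ holds for all $y'\in B(y,s)$. By \eqref{eq:palm} and Proposition~\ref{prop:neck}, outside a set of $\hat M$-mass $C_Rs^c$ there is no such $y$.

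For $\xi\in S^1$ let $p_k=f((1+2^{-k})\xi)$. By Koebe's theorem the discs $B(p_k,c\dist(p_k,\g))$ have bounded overlap, so $\sum_k\dist(p_k,\g)^2\le C$. Hence $\dist(p_k,\g)\le s$ for some $k\le k_0=\lceil Cs^{-2}\rceil$. Assume $r\le1+2^{-k_0}$. Since $\mathcal N_{s,R}(p_k)$ fails,
\[
|f(\tau\xi)-f((1+2^{-k_0})\xi)|\le2R\qquad\text{for all }\xi\in S^1\text{ and }1\le\tau\le1+2^{-k_0}.
\]
As $R$ and then $s$ can be taken arbitrarily small, the laws of $f$ under $\hat M^{r}$ are tight along any sequence $r_n\downarrow1$.

Pass to a subsequence with a limit $\hat M_\infty$. By Corollary~\ref{cor:mass} we may normalize the measures and couple them so that $f_n\to f$ almost surely. The limit $f$ is conformal on $\{|z|>1\}$ and continuous up to $S^1$. Put $\g=f(S^1)$, $\Omega=f(\{|z|\ge1\})$ and $U=\Chat\setminus\Omega$. Then $\Omega_n$ and $E_n$ converge to $\Omega$ in the Hausdorff metric, and $1_{U_n}\to1_U$ off $\g$.

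\smallskip
\emph{The curve $\g$ equals $\partial U$ and has zero area.} Fix $y\in\C$ and $s\le1/4$. If $\g$ meets $B(y,s)$, then for large $n$ this ball meets $E_n$, and $\oB(y,2s)$ contains a geodesic arc of $U_n$ of diameter at least $s$. By Proposition~\ref{prop:fjord} and Fatou's lemma,
\[
\hat M_\infty\big(\g\text{ meets }B(y,s),\ U\text{ contains no disc of radius }\delta s\text{ centered in }\oB(y,2s)\big)\le C\delta .
\]
Letting $\delta\to0$ for rational $y$ and $s$ gives $\g=\partial U$. If $y$ is a Lebesgue density point of $\g$, then the displayed event holds for all small $s$. By Fatou's lemma this has mass at most $C\delta$ for every $\delta$, hence mass zero. Integrating over $y$ gives $\Area(\g)=0$.

\smallskip
\emph{The set $U$ is connected.} Fix distinct rational points $z_1,z_2$ and a rational $\delta$. By Proposition~\ref{prop:root}, the integral of $e^{G/2}$ over the event considered there is bounded uniformly in $n$. By \eqref{eq:G} and Fatou's lemma, almost surely on $\{z_1,z_2\in U\}$,
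\[
\liminf_n\W(\tilde E_n,\iota\tilde E_n)<\infty .
\]
The lifts $\tilde f_n$ converge uniformly. Let $\tilde\Omega$ be the image of their limit. If $\tilde\Omega$ and $\iota\tilde\Omega$ had a common point, then $\tilde E_n$ and $\iota\tilde E_n$ would both cross arbitrarily many disjoint annuli of ratio $2$ around it, and the above mass would tend to infinity. So the two sets are disjoint, and $(z-z_1)/(z-z_2)$ has a continuous square root on $\Omega$. This square root extends to a neighborhood of $\Omega$, which therefore contains no Jordan curve separating $z_1$ from $z_2$. Hence $z_1$ and $z_2$ lie in the same component of $U$.

It follows that $U$ is a simply connected domain and $f=f_U$.

\smallskip
\emph{Identification of the limit.} By \eqref{eq:palm}, $\nu^{r_n}$ is the law of $\g-y$ under $1_{y\in U}\,d^2y\,\hat M^{r_n}(d\g)$. Since $1_{U_n}\to1_U$ almost everywhere, these probability measures converge to the measure defined in the same way from $\hat M_\infty$. Under each of them, $\log\capa U$ is uniform and independent of the shape. So $1_{0\in U}\mu^{r_n}$ converges, on compact ranges of capacities, to a scale invariant measure $\rho$ of intensity one.

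Let $A\subset U$ be a closed Jordan domain. A loop contained in $U$ avoids $\Omega_n$ for large $n$. A loop that meets $f(\{|z|>1\})$ meets $E_n$ for large $n$. The remaining loops touch $\g$ without entering $f(\{|z|>1\})$. They form a $\mu_W$-null set, because a Brownian path that hits $\g$ makes arbitrarily small closed loops around the point hit. By dominated convergence,
\[
\Phi(\g_n,A)=a_0\W(\Omega_n,A)+(a-a_0)\W(E_n,A)\longrightarrow a\,\W(\partial U,A).
\]

We now pass to the limit in Lemma~\ref{lem:cov} with $\varphi=f_A$. As test functions we use bounded continuous functions of $f$ that are supported where $\capa U$ lies in a compact range and $\dist(\Omega,A)$ is bounded below. We find that $\rho$ is $a$-covariant. By Lemma~\ref{lem:uniq}, $\rho=\rho_\kappa$. The limit does not depend on the subsequence, which proves the theorem.
\end{proof}

\end{document}
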